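\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\Hc}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{^{(N)}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Large deviations for operator-valued spectral measures by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be Haar distributed in the unitary group $\mathbb U(N)$, and let $\mu_p\sn$ be the upper left $p\times p$ corner of its spectral resolution. Gamboa and Rouault proved that $(\mu_p\sn)$ satisfies the Large Deviation Principle at scale $N$ with rate function $-\int\log\det\nu'_a\,d\lambda$, where $\nu'_a$ is the density of the absolutely continuous part of $\nu$, and they lifted this result to operator-valued measures. We give a short, self-contained proof of both statements. The upper and lower bounds come from the same linear change of variables in a Gaussian integral, applied with two explicit Poisson integrals. The proof needs neither orthogonal polynomials and the matrix Szeg\H{o} theorem, nor convex duality, nor any previously known large deviation principle.
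\end{abstract}

\section{Introduction}

\subsection{Earlier work on random spectral measures}

The spectral measure of a Haar unitary matrix at a fixed unit vector satisfies a large deviation principle (LDP) governed by the reversed Kullback information \cite{GR10}. In \cite{GR14}, Gamboa and Rouault extended this to the matrix measure attached to $p$ orthonormal vectors, and then to all $p$ at once. Two routes to such results are in use.

The first is that of \cite{GR14}. One constructs matrix Verblunsky coefficients for a finitely supported measure and shows, extending Killip and Nenciu \cite{KN}, that they are independent with explicit densities. The rate function appears as a series in these coefficients. It is turned into an integral by the matrix Szeg\H{o} theorem (\cite{DGK}, \cite[Section 2.13]{OPUC}), which carries the analytic difficulty. Austin \cite{Au25} has extended the computation by coefficients to free groups.

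The second route starts from eigenvalues and weights. It was developed by Gamboa, Nagel and Rouault (\cite{GNR16}, \cite{GNR17}, \cite{GNR19}), who also allow potentials and outlying eigenvalues. Even without these, it has several stages. The weights are represented by Gaussian vectors, and the eigenvalues are controlled by their LDP at scale $N^2$. One then computes a limiting cumulant generating function and its convex conjugate, finds enough exposed points to apply a form of Baldi's theorem, and normalizes by contraction. For $p=1$, Breuer, Simon and Zeitouni \cite{BSZ} replace the convex analysis by Cram\'er's theorem on dyadic arcs, a projective limit and the semicontinuity of entropy.

The work closest in method to this note is Austin's \cite{Au24}. For deterministic finite-dimensional representations of a C$^*$-algebra, he studies the exponential growth rate of the volume of tuples of vectors whose type is near a given one. He shows that it obeys a transformation formula, and evaluates it as the logarithm of a Fuglede--Kadison determinant (his Theorem C).

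\subsection{Introduction to this note}

We prove the two LDPs of \cite{GR14} for spectral measures (Theorems 3.7 and 3.10 in its arXiv version) as follows. Replace the $p$ orthonormal vectors by Gaussian ones. The spectral measure becomes
\[\sigma\sn=\frac1N\sum_{k=1}^N a_ka_k^\dagger\,\delta_{z_k},\]
where the $z_k$ are the eigenvalues and the $a_k$ are independent Gaussian vectors of $\mathbb C^p$. The substitution $a_k\mapsto A(z_k)a_k$ changes $d\sigma\sn$ into $A\,d\sigma\sn A^\dagger$, and its Jacobian is about $\exp(N\int\log\det A^\dagger A\,d\lambda)$. This tells us how the exponential cost of a measure changes under such a map. Given $\nu$, let $P_r$ be the Poisson kernel and put
\[W_r=P_r*\nu,\qquad F_r=P_r*(W_r^{-1}).\]
Acting by $W_r^{1/2}$ on the typical measure, whose cost is zero, gives the lower bound. Acting by $F_r^{1/2}$ on $\nu$, and using only that costs are non-negative, gives the upper bound. Both maps preserve the total mass, so the Gaussian density drops out, and the two bounds meet as $r\uparrow1$.

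Nothing has to be optimized, and the lower semicontinuity of the rate function is a consequence rather than an input. The only information needed on the eigenvalues follows in a few lines from Hadamard's inequality. Apart from elementary inequalities and measure theory, the proof in fixed dimension quotes Weyl's integration formula, Fej\'er's theorem and Fatou's theorem on radial limits.

The Gaussian weights come from \cite[Proposition 3.1]{GR14} and \cite{GNR19}. Proposition \ref{change} is a version, for random eigenvalues, of Austin's transformation formula. Testing $\nu$ against a positive continuous function is the idea of the variational principle for entropy \cite[Section 2.3]{OPUC}, and Poisson smoothing is classical in that subject. What we contribute is the way the pair $(W_r,F_r)$ reduces the whole theorem to that one formula.

Section \ref{spre} contains the notation and a lemma on Poisson integrals. Section \ref{srando} introduces the random model and states the results, and Section \ref{sproofs} contains the proofs.

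\section{Preliminaries}
\label{spre}

\subsection{Notations and definitions}

Let $\lambda$ be the normalized Lebesgue measure on the unit circle $\T$, let $I_p$ be the $p\times p$ identity matrix, and set $\lambda_p=I_p\lambda$. We write $\M_p$ for the set of measures on $\T$ with values in the non-negative Hermitian $p\times p$ matrices, with the topology of weak convergence of the entries. The subset $\M_p^1=\{\nu:\nu(\T)=I_p\}$ is compact and metrizable. The \emph{mass} $|\nu|=\tr\nu(\T)$ is a continuous function on $\M_p$.

A continuous function $A:\T\to GL_p(\mathbb C)$ acts on $\M_p$ by
\begin{equation}\label{action}
d(A\cdot\nu)=A\,d\nu\,A^\dagger,\qquad\text{so that}\qquad |A\cdot\nu|=\int\tr(A^\dagger A\,d\nu).
\end{equation}
The map $\nu\mapsto A\cdot\nu$ is a homeomorphism, with inverse $\nu\mapsto A^{-1}\cdot\nu$.

For $\nu\in\M_p^1$ with Lebesgue decomposition $\nu=\nu'_a\lambda+\nu_s$, set
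\begin{equation}\label{rate}
\I_p(\nu)=-\int\log\det\nu'_a\,d\lambda .
\end{equation}
This is well defined in $[0,\infty]$, because
\begin{equation}\label{logdet}
\log\det M\le\tr M-p\qquad(M\ge0).
\end{equation}

\subsection{Operator-valued and spectral measures}

Let $\Hc=\ell^2_{\mathbb C}(\mathbb N)$, with canonical basis $e_1,e_2,\dots$ The set $\M^1(\Hc)$ consists of the strongly countably additive maps $\mu$ from the Borel sets of $\T$ to the non-negative bounded operators on $\Hc$ such that $\mu(\T)=I_\Hc$. It carries the topology of weak convergence of all the scalar measures $\langle f,\mu(\cdot)f\rangle$, $f\in\Hc$. The upper left $p\times p$ corner of an operator, or of an operator-valued measure, is denoted by $\pi_p$.

If $U\in\mathbb U(N)$ has eigenvalues $z_1,\dots,z_N$ and orthonormal eigenvectors $v_1,\dots,v_N$, its spectral resolution is $E_U=\sum_k v_kv_k^\dagger\,\delta_{z_k}$. For $N\ge p$ we consider
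\[\mu_p\sn=\pi_pE_U\in\M_p^1,\qquad \mu\sn=E_U\oplus(I\delta_1)\in\M^1(\Hc).\]
The second measure is the spectral resolution of $U\oplus I$ on $\Hc$, and $\pi_p\mu\sn=\mu_p\sn$.

\subsection{Poisson integrals of matrix measures}

For $0<r<1$ let $P_r(z)=(1-r^2)/|1-rz|^2$, and write $(P_r*\nu)(z)=\int P_r(z\bar\zeta)\,d\nu(\zeta)$. For a function $G$, we write $P_r*G$ for $P_r*(G\lambda)$. Given $\nu\in\M_p^1$, define
\begin{equation}\label{WF}
W_r=P_r*\nu,\qquad \nu_r=W_r\lambda,\qquad F_r=P_r*(W_r^{-1}).
\end{equation}
Since $P_r$ is continuous and positive with integral one, $W_r$ and $F_r$ are continuous and positive definite, and $\nu_r\in\M_p^1$.

\begin{lem}\label{poisson}
Let $\nu\in\M_p^1$.
\begin{enumerate}
\item For every $r$, we have $\int\tr(F_r\,d\nu)=p$ and $\int\log\det F_r\,d\lambda\ge\I_p(\nu_r)$.
\item As $r\uparrow1$, we have $\nu_r\to\nu$ and $\I_p(\nu_r)\to\I_p(\nu)$ in $[0,\infty]$.
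\end{enumerate}
\end{lem}

\section{Randomization}
\label{srando}

\subsection{Local rates}
\label{slocal}

Random elements $Y_N$ of a metrizable space $S$ satisfy the LDP at scale $N$ with good rate function $\I:S\to[0,\infty]$ if the sets $\{\I\le c\}$, $c<\infty$, are compact and
\[\liminf_N\frac1N\log\Pb(Y_N\in O)\ge-\inf_O\I,\qquad
\limsup_N\frac1N\log\Pb(Y_N\in K)\le-\inf_K\I\]
for all open $O$ and closed $K$. Any sequence $(Y_N)$ has two \emph{local rates},
\begin{align*}
J^-(x)&=-\inf_{B\ni x}\ \limsup_N\frac1N\log\Pb(Y_N\in B),\\
J^+(x)&=-\inf_{B\ni x}\ \liminf_N\frac1N\log\Pb(Y_N\in B),
\end{align*}
where $B$ runs over any base of open neighbourhoods of $x$. Clearly $0\le J^-\le J^+$. Both functions are lower semicontinuous, since a set $B$ showing that $J^\pm(x)>c$ shows the same at each of its points.

We use the standard criterion (compare \cite[Theorem 4.1.11]{DZ}): \emph{if $S$ is compact and $J^-=J^+$, then the LDP holds with this good rate function.} Indeed, the bound for $O$ is the definition of $J^+$. If $c<\inf_KJ^-$, then $K$ is covered by finitely many open sets, each of probability at most $e^{-cN}$ for large $N$. Finally, the level sets are closed, hence compact.

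\subsection{Preliminary results}

From now on $U$ is Haar distributed in $\mathbb U(N)$, and $L_N(g)=\frac1N\sum_kg(z_k)$. The following estimate is well known, and we include a direct proof.

\begin{lem}\label{eigen}
For every continuous $g:\T\to\mathbb R$ and every $\eps>0$,
\[\lim_N\frac1N\log\Pb\Big(L_N(g)>\int g\,d\lambda+\eps\Big)=-\infty .\]
\end{lem}

Fix $p$. Let $X$ be an $N\times p$ matrix, independent of $U$, with independent standard complex Gaussian entries, and set
\begin{equation}\label{sigma}
\sigma\sn=\frac1NX^\dagger E_UX=\frac1N\sum_{k=1}^Na_ka_k^\dagger\,\delta_{z_k},\qquad a_k=X^\dagger v_k .
\end{equation}
The $v_k$ are orthonormal, so given $U$ the $a_k$ are independent standard Gaussian vectors of $\mathbb C^p$. Their joint density is
\begin{equation}\label{density}
\pi^{-Np}\exp\Big(-\sum_k\|a_k\|^2\Big)=\pi^{-Np}\exp\big(-N|\sigma\sn|\big).
\end{equation}
In the sequel, $J^\pm$ are the local rates of $(\sigma\sn)$ in $\M_p$.

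\begin{prop}\label{gauss}
$\;$
\begin{enumerate}
\item $\sigma\sn\to\lambda_p$ in probability. In particular $J^+(\lambda_p)=0$.
\item The local rates of $(\mu_p\sn)$ in $\M_p^1$ are the restrictions of $J^-$ and $J^+$.
\end{enumerate}
\end{prop}

\begin{prop}[Change of variables]\label{change}
Let $\nu\in\M_p$, and let $A:\T\to GL_p(\mathbb C)$ be continuous with $|A\cdot\nu|=|\nu|$. Then, for either sign,
\begin{equation}\label{cov}
J^\pm(\nu)=J^\pm(A\cdot\nu)+\int\log\det(A^\dagger A)\,d\lambda .
\end{equation}
\end{prop}

\subsection{Large deviations in fixed dimension}

\begin{theo}[Gamboa and Rouault]\label{main}
For each $p\ge1$, the sequence $(\mu_p\sn)_{N\ge p}$ satisfies the LDP in $\M_p^1$ at scale $N$, with the good rate function $\I_p$ of (\ref{rate}).
\end{theo}

\begin{rem}\rm
The proof uses the law of $U$ only through its invariance under conjugation and through Lemma \ref{eigen}. The theorem therefore holds for every ensemble with these two properties.
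\end{rem}

\subsection{Large deviations for operator-valued measures}

\begin{theo}[Gamboa and Rouault]\label{infinite}
The sequence $(\mu\sn)$ satisfies the LDP in $\M^1(\Hc)$ at scale $N$, with good rate function
\begin{equation}\label{iinf}
\I_\infty(\mu)=\lim_p\uparrow\I_p(\pi_p\mu).
\end{equation}
Suppose that $\mu=\mu'_a\lambda+\mu_s$, where $\mu_s$ is singular and $\mu'_a$ takes its values in the non-negative bounded operators. Then $\I_p(\pi_p\mu)=-\int\log\det\pi_p\mu'_a\,d\lambda$. Suppose also that there is $C>1$ such that, for almost every $z$, the operator $I_\Hc-\mu'_a(z)$ is trace class and $C^{-1}\le\det\pi_p\mu'_a(z)\le C$ for all $p$. Then
\begin{equation}\label{trlog}
\I_\infty(\mu)=-\int\tr\log\mu'_a\,d\lambda .
\end{equation}
\end{theo}

\section{Proofs}
\label{sproofs}

\subsection{Proof of Lemma \ref{poisson}}

The function $\log\det$ is concave and increasing on non-negative matrices. If $G\ge0$ is an integrable matrix function, Jensen's inequality gives $\log\det(P_r*G)\ge P_r*\log\det G$, and so
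\begin{equation}\label{jensen}
\int\log\det(P_r*G)\,d\lambda\ge\int\log\det G\,d\lambda .
\end{equation}

1. Since $P_r(\bar z)=P_r(z)$, Fubini's theorem gives $\int\tr(F_r\,d\nu)=\int\tr(W_r^{-1}W_r)\,d\lambda=p$. The inequality is (\ref{jensen}) for $G=W_r^{-1}$.

2. For continuous $\varphi$, we have $\int\varphi\,d\nu_r=\int P_r*\varphi\,d\nu\to\int\varphi\,d\nu$. Since $W_r\ge P_r*\nu'_a$, inequality (\ref{jensen}) for $G=\nu'_a$ yields $\I_p(\nu_r)\le\I_p(\nu)$.

For the converse we use Fatou's theorem: the Poisson integral of a complex measure converges radially, almost everywhere, to the density of its absolutely continuous part \cite[Theorem 11.24]{Ru}. Applied to each entry, it gives $W_r\to\nu'_a$ almost everywhere. For $\eps>0$, the function $\eps\tr M-\log\det M$ is bounded below, by (\ref{logdet}) applied to $\eps M$. Hence, by Fatou's lemma,
\[\I_p(\nu)\le\int(\eps\tr\nu'_a-\log\det\nu'_a)\,d\lambda\le\eps p+\liminf_{r\uparrow1}\I_p(\nu_r).\]
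Let $\eps\downarrow0$. \QED

\subsection{Proof of Lemma \ref{eigen}}

By Weyl's formula \cite[Theorem 3.1]{Me}, the eigenvalues, in random order, have density $|\det(z_k^{j-1})_{j,k}|^2/N!$ with respect to $\lambda^{\otimes N}$. Let $\omega_1,\dots,\omega_N$ be the $N$th roots of unity and let $q_j(z)=N^{-1/2}\sum_{\ell=0}^{N-1}(z\bar\omega_j)^\ell$. The $q_j$ are obtained from the monomials by a unitary matrix, so the density also equals $|\det(q_j(z_k))_{j,k}|^2/N!$. Moreover $|q_j(z)|^2=K_N(\omega_j\bar z)$, where $K_N$ is the Fej\'er kernel.

Let $t>0$ and $f=e^{tg}$. Expanding the determinant and its conjugate, and integrating term by term, we get
\[\E\,e^{tNL_N(g)}=\det\Big(\int q_i\bar q_jf\,d\lambda\Big)_{i,j}\le\prod_{j=1}^N\int|q_j|^2f\,d\lambda=\prod_{j=1}^N(K_N*f)(\omega_j).\]
The inequality is Hadamard's: the determinant of a non-negative matrix is at most the product of its diagonal entries. By Fej\'er's theorem, $K_N*f$ converges uniformly to the positive continuous function $f$. The last product is therefore $\exp(tN\int g\,d\lambda+o(N))$. By Markov's inequality, the probability in the lemma is at most $e^{-t\eps N+o(N)}$, and $t$ is arbitrary. \QED

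\subsection{Proof of Proposition \ref{gauss}}

1. Let $\varphi$ be real and continuous. Given $U$, the matrix $\int\varphi\,d\sigma\sn$ has mean $L_N(\varphi)I_p$, and its entries have variance at most $\|\varphi\|_\infty^2/N$. By Lemma \ref{eigen} for $\pm\varphi$, we have $L_N(\varphi)\to\int\varphi\,d\lambda$ in probability. The claim follows from Chebyshev's inequality.

2. The matrix $H_N=\sigma\sn(\T)=X^\dagger X/N$ is almost surely invertible. The matrix $V=X(X^\dagger X)^{-1/2}$ has orthonormal columns, and
\[\sigma\sn=H_N^{1/2}\cdot(V^\dagger E_UV).\]
Given $X$, complete $V$ to a unitary matrix $Q$. Then $V^\dagger E_UV=\pi_pE_{Q^\dagger UQ}$, and $Q^\dagger UQ$ has the law of $U$. Thus $V^\dagger E_UV$ is independent of $H_N$ and has the law of $\mu_p\sn$.

The map $(H,\mu)\mapsto H^{1/2}\cdot\mu$ is a homeomorphism from $\{H>0\}\times\M_p^1$ onto the open set $\{\tau\in\M_p:\tau(\T)>0\}$. So, for $\nu\in\M_p^1$, the images of the open rectangles $D\times B\ni(I_p,\nu)$ form a base of neighbourhoods of $\nu$ in $\M_p$. The probability that $\sigma\sn$ lies in such an image is $\Pb(H_N\in D)\,\Pb(\mu_p\sn\in B)$, and the first factor tends to $1$ by part 1. \QED

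\subsection{Proof of Proposition \ref{change}}

Put $g=\log\det(A^\dagger A)$ and $m=\int g\,d\lambda$, and write $\sigma$ for $\sigma\sn$. Given $U$, the linear substitution $a_k\mapsto A(z_k)a_k$ turns $\sigma$ into $A\cdot\sigma$, and its real Jacobian is $\prod_k|\det A(z_k)|^2=e^{NL_N(g)}$. In view of (\ref{density}), for every open $B\subset\M_p$,
\[\Pb(\sigma\in A\cdot B)=\E\Big[\mathbf 1_B(\sigma)\,e^{N(|\sigma|-|A\cdot\sigma|+L_N(g))}\Big].\]
Let $\eps>0$. By hypothesis, the open set $\{\tau:|\tau|-|A\cdot\tau|<\eps\}$ contains $\nu$. For every open neighbourhood $B$ of $\nu$ inside it,
\[\Pb(\sigma\in A\cdot B)\le e^{N(m+2\eps)}\,\Pb(\sigma\in B)+e^{N(\eps+\max g)}\,\Pb(L_N(g)>m+\eps).\]
By Lemma \ref{eigen}, the last term decays faster than any exponential. It therefore affects neither the upper nor the lower limit of $\frac1N\log$ of the right side. Since $A\cdot B$ is a neighbourhood of $A\cdot\nu$, taking the infimum over $B$ gives
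\[-J^\pm(A\cdot\nu)\le m+2\eps-J^\pm(\nu).\]
Letting $\eps\downarrow0$ proves ``$\le$'' in (\ref{cov}). The same inequality for $A^{-1}$ at the point $A\cdot\nu$ is ``$\ge$''. \QED

\subsection{Proof of Theorem \ref{main}}

Let $\nu\in\M_p^1$, and let $W_r,\nu_r,F_r$ be as in (\ref{WF}).

\smallskip\noindent\emph{Lower bound.} The measures $\lambda_p$ and $W_r^{1/2}\cdot\lambda_p=\nu_r$ both have mass $p$. Since $J^+(\lambda_p)=0$, formula (\ref{cov}) gives $J^+(\nu_r)=\I_p(\nu_r)$. By the lower semicontinuity of $J^+$ and part 2 of Lemma \ref{poisson},
\[J^+(\nu)\le\lim_{r\uparrow1}\I_p(\nu_r)=\I_p(\nu).\]

\noindent\emph{Upper bound.} By (\ref{action}) and part 1 of Lemma \ref{poisson}, the measures $\nu$ and $F_r^{1/2}\cdot\nu$ both have mass $p$. Since $J^-\ge0$, formula (\ref{cov}) and the same lemma give
\[J^-(\nu)\ge\int\log\det F_r\,d\lambda\ge\I_p(\nu_r)\xrightarrow[r\uparrow1]{}\I_p(\nu).\]

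As $J^-\le J^+$, both functions equal $\I_p$ on the compact space $\M_p^1$. By Proposition \ref{gauss} they are the local rates of $(\mu_p\sn)$, and the criterion of Section \ref{slocal} applies. \QED

\subsection{Proof of Theorem \ref{infinite}}

As in \cite{GR14} we pass to a projective limit. This is the argument of Dawson and G\"artner \cite[Theorem 4.6.1]{DZ}, which is immediate for local rates once the space is identified.

Let $f_p$ be the projection of $f\in\Hc$ on the span of $e_1,\dots,e_p$. For every contraction $T$,
\begin{equation}\label{approx}
|\langle f,Tf\rangle-\langle f_p,Tf_p\rangle|\le2\|f\|\,\|f-f_p\| .
\end{equation}
Take $T=\int\varphi\,d\mu$ with $\varphi:\T\to[-1,1]$ continuous. The bound is uniform in $\mu$, so the maps $\pi_p$ generate the topology of $\M^1(\Hc)$. Conversely, a consistent sequence in $\prod_p\M_p^1$ consists of the corners of a finitely additive family of operators $0\le\mu(\Delta)\le I_\Hc$. If $\Delta_n\downarrow\emptyset$, then $\|\mu(\Delta_n)f\|^2\le\langle f,\mu(\Delta_n)f\rangle\to0$ by (\ref{approx}), so $\mu\in\M^1(\Hc)$. Hence $\M^1(\Hc)$ is homeomorphic to a closed subset of $\prod_p\M_p^1$. It is compact and metrizable, and the sets $\pi_p^{-1}(B)$, with $p\ge1$ and $B$ open in $\M_p^1$, form a base.

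We compute the local rates of $(\mu\sn)$ at $\mu$ in this base. Since $\pi_p\mu\sn=\mu_p\sn$ for $N\ge p$, the sets of level $p$ contribute $\I_p(\pi_p\mu)$ to both rates, by the preceding proof. A set of level $p$ is also of level $p+1$, so these numbers increase with $p$. Both local rates thus equal (\ref{iinf}), which proves the LDP.

If $\mu=\mu'_a\lambda+\mu_s$, then $\pi_p\mu=(\pi_p\mu'_a)\lambda+\pi_p\mu_s$ is the Lebesgue decomposition of $\pi_p\mu$. This gives the stated form of $\I_p(\pi_p\mu)$. To prove (\ref{trlog}), fix a $z$ satisfying the additional assumptions, and let $t_j\ge0$ be the eigenvalues of $\mu'_a(z)$, so that $\sum_j|1-t_j|<\infty$. The corners of a trace class operator $T$ converge to it in trace norm. The Fredholm determinant $\det(I+T)$ is continuous for that norm, and it equals the product of the eigenvalues of $I+T$ \cite[Chapter 3]{TI}. Hence $\det\pi_p\mu'_a(z)\to\prod_jt_j$. This limit is at least $C^{-1}$, so no $t_j$ vanishes and
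\[\log\det\pi_p\mu'_a(z)\longrightarrow\sum_j\log t_j=\tr\log\mu'_a(z).\]
The left side is at most $\log C$ in absolute value, and (\ref{trlog}) follows by bounded convergence. \QED

\end{document}
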